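\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathsf D}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{Free multiplicities of Coxeter arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be the arrangement of mirrors of a finite irreducible real reflection group. Terao proved that every constant multiplicity on $\A$ is free. We study the set of all positive free multiplicities. In type $A$ we determine this set in every rank, which proves a conjecture of DiPasquale. In types $D$, $E$, $H_3$ and $H_4$ we show that it is the union of a finite set and finitely many arithmetic progressions. Along each progression, either all values grow by $2$, as in Terao's theorem, or a single value grows by $1$. In types $D$ and $E$, the values of a free multiplicity $m\ge2$ differ by at most $4$, and this is optimal. In types $B$ and $F_4$ we determine the shape of a free multiplicity up to a bounded error.
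\end{abstract}

\section{Introduction}

Let $G$ be a finite irreducible reflection group of an $\ell$-dimensional Euclidean space $V$, with Coxeter number $h$ and arrangement of mirrors $\A$. Write $S$ for the ring of polynomial functions on $V$, and fix an equation $\alpha_H\in V^*$ for each $H\in\A$. A {\bf multiplicity} is a function $m:\A\to\mathbb Z_{>0}$. It is {\bf free} if
\[
\D(m)=\{\theta\in\operatorname{Der}_S \mid \theta(\alpha_H)\in S\alpha_H^{m(H)}\text{ for all }H\in\A\}
\]
is a free $S$-module. Its {\bf exponents} are then the degrees of a homogeneous basis, constant vector fields having degree $0$. We identify an integer with a constant function on $\A$, and write $e_H$ for the indicator function of $H$.

Terao \cite[Theorem 1.1]{Te} proved that all constant multiplicities are free. The exponents of $2k$ are all $kh$, and those of $2k+1$ are the exponents of $G$ increased by $kh$. We ask which other multiplicities are free.

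In type $A$ the hyperplanes are $x_i=x_j$, where $i,j$ belong to a set $N$ of {\bf vertices}. Write $m_{ij}$ for the values of $m$, and put
\[
g(v;i,j)=m_{vi}+m_{vj}-m_{ij}
\]
for distinct vertices $v,i,j$. We call $m$ {\bf balanced} if $g(v;i,j)\ge-1$ for all $v,i,j$. We call $v$ a {\bf free vertex} if $g(v;i,j)\le1$ for all $i,j$. A {\bf free ANN multiplicity} is a balanced multiplicity of the form
\[
m_{ij}=\nu_i+\nu_j+\epsilon_{ij},\qquad \nu_i\in\mathbb Z_{\ge0},\quad \epsilon_{ij}\in\{-1,0,1\},
\]
such that, for some ordering of $N$ and all distinct $i,j$ preceding $k$,
\[
\epsilon_{ik}=\epsilon_{jk}\ne0\ \Rightarrow\ \epsilon_{ij}=\epsilon_{ik},
\qquad
\epsilon_{ik}=-\epsilon_{ij}\ne0\ \Rightarrow\ \epsilon_{jk}\ne0 .
\]
By Abe--Nuida--Numata \cite{ANN} and DiPasquale \cite[Theorem 1.1]{Di}, a balanced multiplicity is free exactly when it is a free ANN multiplicity. Its exponents are computed in \cite{ANN}. We prove the following four theorems.

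\begin{theorem}\label{A}
In type $A$, every free multiplicity is balanced or has a free vertex. Consequently $m$ is free if and only if, for some ordering $v_1,\dots,v_n$ of $N$ and some $r\geq1$,
\begin{enumerate}
\item[(i)] the restriction of $m$ to $\{v_1,\dots,v_r\}$ is a free ANN multiplicity, and
\item[(ii)] for each $s>r$, the vertex $v_s$ is a free vertex of $\{v_1,\dots,v_s\}$.
\end{enumerate}
The exponents of $m$ are those of the restriction in (i), together with the numbers $\sum_{t<s}m_{v_tv_s}$ for $s>r$.
\end{theorem}

\begin{theorem}\label{coarse}
Suppose that $\ell\ge3$ and that $G$ is not of type $A$. There is a constant $C=C(G)$ such that every free multiplicity $m$ has the following property.

{\rm(1)} In types $D,E,F,H$, one of the following holds.
\begin{enumerate}
\item[(a)] $|m(H)-m(H')|\le C$ whenever $H$ and $H'$ lie in the same $G$-orbit.
\item[(b)] For some $H_0\in\A$ we have $m\le C$ on $\A\setminus\{H_0\}$, and $m+ke_{H_0}$ is free for all $k\ge0$.
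\end{enumerate}

{\rm(2)} In type $B$, with hyperplanes named by their equations, one of the following holds.
\begin{enumerate}
\item[(a)] There are real numbers $\nu_0,\dots,\nu_\ell$ such that, for all $i\ne j$,
\[
|m(x_i\pm x_j)-\nu_i-\nu_j|\le C,\qquad |m(x_i)-2\nu_0-2\nu_i|\le C .
\]
\item[(b)] There is an index $v$ such that, for all distinct $i,j\ne v$ and all signs $\epsilon,\epsilon'$,
\begin{align*}
m(x_v-\epsilon x_i)+m(x_v-\epsilon'x_j)&\le m(\epsilon x_i-\epsilon'x_j)+C,\\
m(x_v)+m(x_v-x_i)+m(x_v+x_i)&\le m(x_i)+C .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{prog}
In types $D_\ell$ $(\ell\ge4)$, $E_6,E_7,E_8,H_3,H_4$, the set of free multiplicities is the union of a finite set and finitely many progressions of the forms
\[
\{m+2k\mid k\ge0\}\qquad\text{and}\qquad\{m+ke_H\mid k\ge0\}.
\]
Along the progressions of the first form, every exponent grows by $h$ at each step.
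\end{theorem}

\begin{theorem}\label{sharp}
In types $D_\ell$ $(\ell\ge4)$, $E_6,E_7,E_8$, every free multiplicity $m\ge2$ satisfies $\max m-\min m\le4$. In each of these types the bound $4$ is attained, and there is no bound without the hypothesis $m\ge2$.
\end{theorem}

\begin{remark}
Theorem~\ref{A} was conjectured by DiPasquale \cite[\S6]{Di}. For $A_3$ it is the theorem of DiPasquale, Francisco, Mermin and Schweig \cite{DFMS}. The sufficiency of (i) and (ii) is known \cite{ANN,ATW2,Di}, and we quote the balanced case. The new point is the existence of a free vertex in every rank. Our argument does not rely on \cite{DFMS}.
\end{remark}

\begin{remark}
Terao's theorem has been extended to multiplicities $2k+\epsilon$ with $|\epsilon|\le1$ \cite{Yo,AY,Ab1}, to all $G$-invariant multiplicities \cite{ATWk}, and to complex reflection groups \cite{HMRS,AEFY}. Those papers treat multiplicities of a prescribed shape, whereas Theorems~\ref{coarse}--\ref{sharp} constrain all free multiplicities. Every alternative in Theorem~\ref{coarse} occurs with unbounded $m$. For (1a) see \cite{ATWk}, for (1b) take $1+ke_H$, for (2a) see Example~\ref{exB}, and for (2b) see \cite[Theorem 5.10]{ATW2}.
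\end{remark}

\begin{remark}
Only in type $A$ do we obtain an explicit list. We do not enumerate the finite data in Theorem~\ref{prog}. They encode all free subarrangements of $\A$, since for $\epsilon:\A\to\{0,1\}$ the multiplicity $2k+\epsilon$ is free exactly when $\epsilon^{-1}(1)$ is a free arrangement \cite{AY}. In types $B$ and $F_4$ we give necessary conditions only; here even the exponents of multiplicities on $B_2$ are not completely known \cite{Ma}.
\end{remark}

\section{Notation and preliminaries}

Let $K$ be the fraction field of $S$, and identify $\operatorname{Der}_S$ with $S\otimes V$. A {\bf flat} is an intersection of members of $\A$. For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$, and let $\D_X(m)$ be the derivation module of the restriction of $m$ to $\A_X$. Put $|m_X|=\sum_{H\supset X}m(H)$ and $|m|=\sum_Hm(H)$.

If $\p$ is a prime ideal and $X$ is the intersection of the $H$ with $\alpha_H\in\p$, then $\D(m)_\p=\D_X(m)_\p$. A free multiplicity restricts to a free multiplicity on every $\A_X$ \cite[Proposition 1.7]{ATW2}. The determinant of $\ell$ elements of $\D(m)$ is divisible by $\prod\alpha_H^{m(H)}$, and they form a basis exactly when the quotient is a nonzero constant \cite{Zi}.

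The letter $Y$ always denotes a flat of codimension two, and $n_Y=|\A_Y|$. The module $\D_Y(m)$ has a basis consisting of constant fields tangent to $Y$ and two homogeneous fields on $V/Y$ \cite{Zi}. Let $d_Y^-\le d_Y^+$ be the degrees of the last two. Their sum is $|m_Y|$, and we put $\Delta_Y=d_Y^+-d_Y^-$. For $H\supset Y$, one of these two fields does not kill $\alpha_H$. Hence
\begin{equation}\label{dplus}
m(H)\le d_Y^+,\quad\text{that is,}\quad 2m(H)\le|m_Y|+\Delta_Y .
\end{equation}
Wakamiko \cite{Wa} proved that
\begin{equation}\label{wak}
d_Y^+=\max\Bigl\{\lceil |m_Y|/2\rceil,\ \max_{H\supset Y}m(H)\Bigr\}\qquad\text{if }n_Y=3 .
\end{equation}
We also need
\begin{equation}\label{hminus2}
\sum_{Y\subset H}(n_Y-2)=h-2\qquad(H\in\A).
\end{equation}
Indeed, the sum of $\cos^2\angle(H,H')$ over $H'\in\A$ is $|\A|/\ell=h/2$ by Schur's lemma, while the sum over $H'\in\A_Y$ is $n_Y/2$.

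Call $\{H,H'\}$ a {\bf Boolean pair} if $n_{H\cap H'}=2$. Let $t_H$ be the number of $Y\subset H$ with $n_Y\ge3$. For $m\in\R^\A$ put
\[
Q(m)=\Bigl(\frac1\ell-\frac12\Bigr)|m|^2+\sum_H\frac{t_H-1}{2}\,m(H)^2+P(m),
\]
where $P(m)$ is the sum of $m(H)m(H')$ over all Boolean pairs. If $m$ is free with exponents $d_1,\dots,d_\ell$, then $\sum_{i<j}d_id_j=\sum_Yd_Y^-d_Y^+$ by \cite[Corollary 4.6]{ATW1}. Substitute $4d_Y^-d_Y^+=|m_Y|^2-\Delta_Y^2$ and
\[
\sum_{n_Y\ge3}|m_Y|^2=|m|^2+\sum_H(t_H-1)m(H)^2-2P(m).
\]
This gives
\begin{equation}\label{Q}
Q(m)+\sum_i\Bigl(d_i-\frac{|m|}{\ell}\Bigr)^2=\frac12\sum_{n_Y\ge3}\Delta_Y^2 .
\end{equation}

Up to normalization, $Q$ is the Hirzebruch quadratic form studied in \cite{dBP}. Part (i) of the next lemma is in \cite{Di}, and the kernels correspond to the Dunkl systems of \cite{CHL}.

\begin{lemma}\label{form}
Let $\ell\ge3$.

{\rm(i)} In type $A_\ell$, $2\ell\,Q(m)$ is the sum of $(m_{ij}-m_{jk}+m_{kl}-m_{li})^2$ over all four-cycles.

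{\rm(ii)} In types $D_4$ and $H_3$, $Q(m)\ge\sum_H(m(H)-\bar m)^2$, where $\bar m$ is the mean of $m$.

{\rm(iii)} In type $F_4$, $Q$ is positive semidefinite, and its kernel consists of the invariant functions.

{\rm(iv)} In type $B_\ell$, $Q$ is positive semidefinite, and its kernel consists of the functions $m(x_i\pm x_j)=\nu_i+\nu_j$, $m(x_i)=2\nu_0+2\nu_i$.
\end{lemma}

\begin{proof}
(i) Here $t_H=\ell-1$. On both sides the square of an edge has coefficient $(\ell-1)(\ell-2)$, a product of adjacent edges has coefficient $4-2\ell$, and a product of disjoint edges has coefficient $4$.

(ii) Here $t_H=4$. The arrangement splits into three, respectively five, orthogonal frames, and the Boolean pairs are the pairs inside a frame. If $s_F$ is the sum of $m$ over a frame $F$, then
\[
Q(m)=\sum_H m(H)^2+\frac12\sum_Fs_F^2+\Bigl(\frac1\ell-\frac12\Bigr)|m|^2 .
\]
Apply the Cauchy--Schwarz inequality to the $s_F$.

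(iii) Here $t_H=7$. The Boolean pairs come from orthogonal roots of different lengths, and they form a connected $6$-regular bipartite graph. We get $Q(m)=\frac12\sum(m(H)+m(H')-|m|/12)^2$, summed over its $72$ edges.

(iv) Write $m(x_i\pm x_j)=u_{ij}\pm z_{ij}$ and $m(x_i)=2u_{0i}$. We have $t_H=\ell-1$ for coordinate hyperplanes and $t_H=2\ell-3$ otherwise. Substitution gives $Q(m)=4Q_{A_\ell}(u)+2(\ell-2)\sum z_{ij}^2$. By (i), $Q_{A_\ell}$ is semidefinite with kernel $\{u_{ij}=\nu_i+\nu_j\}$.
\end{proof}

Let $m$ be balanced and free on four vertices. Let $s_1,s_2,s_3$ be the three sums $m_{ij}+m_{kl}$ over disjoint edges, and let $q\le4$ be the number of triangles with odd total multiplicity. Then \eqref{wak}, \eqref{Q} and Lemma~\ref{form}(i) give
\begin{equation}\label{K4}
\sum_{a<b}(s_a-s_b)^2\le3q,\qquad\text{and in particular}\quad |s_a-s_b|\le2 .
\end{equation}

Let $\Omega(m)\subset K\otimes V^*$ be the dual module of the reflexive module $\D(m)$. At the prime $(\alpha_H)$ it is generated by $d\alpha_H/\alpha_H^{m(H)}$ and the constant forms. For $\theta\in\D(m)$ and $\omega\in\Omega(m)$ we can therefore define a polynomial $\lambda_H(\theta)$ and a rational function $\rho_H(\omega)$ on $H$ by
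\[
\lambda_H(\theta)=\bigl(\theta(\alpha_H)/\alpha_H^{m(H)}\bigr)\big|_H,
\qquad
\bigl(\alpha_H^{m(H)}\omega\bigr)\big|_H=\rho_H(\omega)\,d\alpha_H .
\]
Both maps are $S$-linear and nonzero.

We say that $H'\supset Y$ {\bf dominates} $Y$ if $\theta(\alpha_{H'})/\alpha_{H'}^{m(H')}$ does not vanish identically on $Y$ for some $\theta\in\D_Y(m)$. The two basis fields on $V/Y$ can then be chosen to send $\alpha_{H'}$ to $\alpha_{H'}^{m(H')}$ and to $0$. Their degrees are $m(H')$ and $|m_Y|-m(H')$. If $n_Y=2$, both hyperplanes dominate $Y$.

The next lemma is a form of the addition-deletion technique of \cite{ATW2}.

\begin{lemma}\label{residue}
{\rm(i)} Let $m$ be free. If the image of $\lambda_H$ is generated by one element, of degree $d-m(H)$, then $m+e_H$ is free, and its exponents arise from those of $m$ by changing one $d$ into $d+1$. If $m(H)\ge2$ and the image of $\rho_H$ is generated by one element, then $m-e_H$ is free.

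{\rm(ii)} $\lambda_H(\theta)$ vanishes to order at least $d_Y^--m(H)$ along each $Y\subset H$.

{\rm(iii)} $\rho_H(\omega)$ has poles only along the flats $Y\subset H$. The order of the pole is at most $d_Y^+-m(H)$. It is at most $|m_Y|-m(H')-m(H)$ if some $H'\ne H$ dominates $Y$.
\end{lemma}

\begin{proof}
(i) The kernels of $\lambda_H$ and $\rho_H$ are $\D(m+e_H)$ and $\Omega(m-e_H)$, as one checks at primes of height one. If the image is cyclic, there is a homogeneous basis with all members but one in the kernel. Multiplying the remaining member by $\alpha_H$ gives a basis of the kernel.

(ii), (iii) Localize at a prime of height two containing $\alpha_H$. If it contains no other $\alpha_{H'}$, then $\rho_H(\omega)$ is regular there. Otherwise it is the ideal of some $Y$, and we may use the basis of $\D_Y(m)$ and its dual basis. Let $y$ be an equation of $Y$ in $H$. The constant members of these bases are sent to $0$. The others are sent to constant multiples of $y^{d_Y^\pm-m(H)}$ and $y^{m(H)-d_Y^\pm}$, respectively. If $H'\ne H$ dominates $Y$, one dual basis element is $d\alpha_{H'}/\alpha_{H'}^{m(H')}$, and $\rho_H$ kills it.
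\end{proof}

\section{Proof of Theorem~\ref{A}}

In this section $S=\R[x_i\mid i\in N]$, which only adds an exponent $0$. As in \cite{DFMS}, we view derivations as tuples. For $U\subset N$ put
\[
\D(U)=\{(f_i)_{i\in U}\in S^U\mid (x_i-x_j)^{m_{ij}}\text{ divides }f_i-f_j\text{ for all }i,j\in U\}.
\]
If $\D(N)=\D(m)$ is free, so is each $\D(U)$.

Fix a vertex $v$ and put $y_j=x_j-x_v$. A pair $\{k,l\}\subset N\setminus v$ is {\bf bad} for $v$ if $g(v;k,l)\ge2$. Thus $v$ is a free vertex exactly when it has no bad pair. Put
\[
I_{kl}=(y_k^{m_{vk}},y_l^{m_{vl}}):(y_k-y_l)^{m_{kl}},\qquad \p_{kl}=(y_k,y_l).
\]
The binomial theorem shows that $I_{kl}\ne S$ exactly when $\{k,l\}$ is bad. In that case $I_{kl}$ is $\p_{kl}$-primary. It is extended from an ideal of $\R[y_k,y_l]$ whose quotient is Artinian Gorenstein of socle degree $g(v;k,l)-2$. Therefore
\begin{equation}\label{gor}
\Ext^2_S(S/I_{kl},S)\cong(S/I_{kl})\bigl(g(v;k,l)\bigr).
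\end{equation}

Let $d=\sum_jm_{vj}$. Forgetting the coordinate $f_v$ gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow S(-d)\longrightarrow\D(N)\longrightarrow\D(N\setminus v)\longrightarrow M\longrightarrow0,
\end{equation}
in which $S(-d)$ is generated by $\prod_jy_j^{m_{vj}}\partial_v$ and $M$ is the cokernel.

\begin{lemma}\label{lift}
The maps $f\mapsto(f_k-f_l)/(x_k-x_l)^{m_{kl}}$ embed $M$ in the direct sum of the modules $S/I_{kl}$ over the bad pairs. In particular, if $v$ is a free vertex and $\D(N\setminus v)$ is free, then $\D(N)$ is free, with one additional exponent $d$.
\end{lemma}

\begin{proof}
To lift $f$ we need $f_v$ with $f_v\equiv f_j$ modulo $y_j^{m_{vj}}$ for all $j$. Expand in monomials $y^a$ over $\R[x_v]$. The $j$-th congruence prescribes the coefficient of $y^a$ in $f_v$ whenever $a_j<m_{vj}$. These prescriptions agree exactly when $f_k-f_l\in(y_k^{m_{vk}},y_l^{m_{vl}})$ for all $k,l$.
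\end{proof}

\begin{lemma}\label{key}
Let $m$ be free and let $\{k,l\}$ be bad for $v$.

{\rm(i)} $M$ contains a homogeneous element of degree $m_{kl}+\sum_{x\ne v,k,l}m_{vx}$ whose annihilator is $I_{kl}$.

{\rm(ii)} Suppose that $\{k,l\}$ is the only bad pair for $v$. Then the multiplicity on $N\setminus v$ obtained by increasing $m_{kl}$ by one is free, and
\begin{equation}\label{min}
m_{vx}=\min\bigl\{m_{xk},\ m_{xl},\ \lfloor g(x;k,l)/2\rfloor\bigr\}\qquad(x\ne v,k,l).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $J_{kl}\subset S$ be the image of $\D(N\setminus v)$ under the map of Lemma~\ref{lift}. It contains $\prod_{x\ne v,k,l}(x_k-x_x)^{m_{kx}}$, so it is not contained in $\p_{kl}$. Hence the image of $M$ in $S/I_{kl}$ has annihilator $I_{kl}$. It follows that the annihilator $I$ of $M$ is the intersection of the ideals attached to the bad pairs.

Now \eqref{seq} is a free resolution of length two of a module of codimension two. So $M$ is Cohen--Macaulay. The module $M^\vee=\Ext^2_S(M,S)$ satisfies $M^{\vee\vee}\cong M$, and hence also has annihilator $I$. By \eqref{seq} it is a quotient of $S(d)$. Thus $M^\vee\cong(S/I)(d)$ and
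\[
M\cong\Ext^2_S(S/I,S)(-d).
\]
Since $I_{kl}/I$ is supported in codimension at least two, $\Ext^1_S(I_{kl}/I,S)=0$. So $\Ext^2_S(S/I_{kl},S)(-d)$ embeds in $M$. By \eqref{gor} it is a copy of $S/I_{kl}$ generated in degree $d-g(v;k,l)$, which is the stated degree.

(ii) Now $I=I_{kl}$, so the element found in (i) generates $M$. Therefore $(J_{kl}+I_{kl})/I_{kl}$ is generated by one element of degree $\sum_{x\ne v,k,l}m_{vx}$. The same is true of the nonzero ideal $(J_{kl}+\p_{kl})/\p_{kl}$. We have
\[
S/\p_{kl}=\R[x_j\mid j\ne v]/(x_k-x_l),
\]
and under this identification the ideal is the image of $\lambda_H$ for the braid arrangement on $N\setminus v$ and $H=\{x_k=x_l\}$. Lemma~\ref{residue}(i) gives the freeness assertion.

Apply this to the four vertices $v,k,l,x$. On the triangle $\{k,l,x\}$, with exponents $d^-\le d^+$, increasing $m_{kl}$ by one increases the exponent $m_{kl}+m_{vx}$ by one. Suppose that this exponent is $d^+$ and that $d^+>d^-$. The new exponents then differ by at least two. By \eqref{wak}, $d^++1$ is one of the three new multiplicities, and by \eqref{dplus} it can only be $m_{kl}+1$. This contradicts $m_{vx}>0$.

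Hence $m_{vx}=d^--m_{kl}$. By \eqref{wak} this is the minimum of $m_{xk}$, $m_{xl}$, $g(x;k,l)$ and $\lfloor g(x;k,l)/2\rfloor$. It is positive, so the third entry can be omitted.
\end{proof}

In the next two lemmas, $m$ is free and $i,j$ are vertices with $g(a;i,j)\le-2$ for some $a$. Let $L$ be the set of vertices $v\ne i,j$ at which $m_{vi}+m_{vj}$ is smallest. Then
\begin{equation}\label{heavy}
m_{ij}\ge m_{vi}+m_{vj}+2\qquad(v\in L).
\end{equation}

\begin{lemma}\label{four}
If $v\in L$, then no bad pair for $v$ contains $i$ or $j$. If $u,v\in L$ are distinct, then $m_{uv}=1$, $m_{ui}=m_{vi}$ and $m_{uj}=m_{vj}$.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $N=\{v,i,j,k\}$. The pair $\{i,j\}$ is not bad, by \eqref{heavy}.

Suppose that exactly one pair is bad, say $\{i,k\}$. Then
\[
g(j;i,k)=2m_{vj}-g(v;i,j)-g(v;j,k)+g(v;i,k)\ge2m_{vj}+3 .
\]
Also $m_{ij}>m_{vj}$. So \eqref{min} gives $m_{vj}=m_{jk}$, and then $g(v;j,k)\le1$ gives $m_{vk}=1$. Now $g(v;i,k)\ge2$ says that $m_{ik}<m_{vi}$. This contradicts $v\in L$.

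Suppose that $\{i,k\}$ and $\{j,k\}$ are both bad. By Lemma~\ref{key}(i), $M$ contains nonzero elements of degrees
\[
p_1=m_{ik}+m_{vj},\qquad p_2=m_{jk}+m_{vi}
\]
with different annihilators. Let $d^-\le d^+$ be the nonzero exponents of $\{i,j,k\}$. The tuple $(1,1,1)$ lifts to $\D(N)$, so $M$ is generated by two elements of degrees $d^-$ and $d^+$. Hence $d^-\le\min(p_1,p_2)$.

By \eqref{heavy}, $d^-+d^+\ge p_1+p_2+2$. Therefore $d^+\ge\max(p_1,p_2)+2\ge d^-+2$. By \eqref{wak}, $d^+$ is one of $m_{ij},m_{ik},m_{jk}$, and it exceeds the last two. Thus $d^-=m_{ik}+m_{jk}$. Since $v\in L$,
\[
p_1+p_2=d^-+m_{vi}+m_{vj}\le2d^- .
\]
So $p_1=p_2=d^-<d^+$. But $M$ has dimension at most one in degree $d^-$, and so it cannot contain our two elements. This proves the first assertion.

If $u,v\in L$, then $2m_{uv}=g(v;i,u)+g(v;j,u)\le2$. So $m_{uv}=1$ and both summands equal $1$. This is the second assertion.
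\end{proof}

In particular, a free multiplicity on four vertices is balanced or has a free vertex.

\begin{lemma}\label{five}
If $v\in L$, then every bad pair for $v$ contains an element of $L$.
\end{lemma}

\begin{proof}
Suppose that $\{k,l\}$ is bad and that $k,l\notin L$. By Lemma~\ref{four} the vertices $v,i,j,k,l$ are distinct, and among them $\{k,l\}$ is the only bad pair for $v$. By Lemma~\ref{key}(ii), increasing $m_{kl}$ by one gives a free multiplicity $m'$ on $\{i,j,k,l\}$, and \eqref{min} holds for $x=i,j$. Write $g_x=g(x;k,l)$, computed with $m$. By \eqref{min}, $g_x\ge2$.

If $m_{xl}\ge m_{xk}+m_{kl}$, then \eqref{min} gives $m_{vx}=m_{xk}$. As $k\notin L$, we conclude that
\begin{equation}\label{notboth}
m_{xl}\ge m_{xk}+m_{kl}\quad\text{fails for at least one }x\in\{i,j\}.
\end{equation}
The same holds with $k$ and $l$ exchanged. Hence neither $k$ nor $l$ is a free vertex of $m'$.

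Suppose that $i$ is a free vertex of $m'$. Then $m_{jk}\ge m_{ij}+m_{ik}-1$ and $m_{jl}\ge m_{ij}+m_{il}-1$. So $m_{jk},m_{jl}\ge m_{ij}$ and $g_j\ge2m_{ij}-2+g_i\ge2m_{ij}$. Now \eqref{min} gives $m_{vj}\ge m_{ij}$, contrary to \eqref{heavy}. Likewise $j$ is not a free vertex of $m'$.

Therefore $m'$ is balanced, and \eqref{K4} applies to
\[
s_1=m_{ij}+m_{kl}+1,\qquad s_2=m_{il}+m_{jk},\qquad s_3=m_{ik}+m_{jl}.
\]
If $m_{il}-m_{ik}\ge m_{kl}+2$, then $s_2-s_3\le2$ gives $m_{jl}-m_{jk}\ge m_{kl}$, contrary to \eqref{notboth}. By symmetry, $|m_{xl}-m_{xk}|\le m_{kl}+1$ for $x=i,j$. So \eqref{min} reads $m_{vx}=\lfloor g_x/2\rfloor$. Using \eqref{heavy}, we obtain
\[
(s_1-s_2)+(s_1-s_3)=2m_{ij}+2-g_i-g_j\ge6+\sum_{x=i,j}\bigl(2\lfloor g_x/2\rfloor-g_x\bigr)\ge4 .
\]
By \eqref{K4}, equality holds throughout. Thus $s_1-s_2=s_1-s_3=2$, and $g_i,g_j$ are odd. The triangles $\{i,k,l\}$ and $\{j,k,l\}$ then have even total multiplicity for $m'$, so $q\le2$. Now \eqref{K4} gives $8\le6$, a contradiction.
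\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $m$ be free and not balanced, and choose $i,j,L$ as above. Choose $v\in L$ with $\sum_xm_{vx}$ as small as possible. We claim that $v$ is a free vertex.

Otherwise, by Lemma~\ref{five}, $v$ has a bad pair $\{u,l\}$ with $u\in L$. Since $m_{uv}=1$, this means that $m_{vl}>m_{ul}$. By the choice of $v$, there is a vertex $p\ne u,v$ with
\begin{equation}\label{last}
m_{vp}<m_{up}.
\end{equation}
Lemma~\ref{four} shows that $m_{vx}=m_{ux}$ for all $x\in L\cup\{i,j\}$ other than $u,v$. So $l$ and $p$ are distinct and lie outside $L\cup\{i,j\}$.

Restrict $m$ to the six vertices $v,u,l,p,i,j$. There $\{u,l\}$ is the only bad pair for $v$. Indeed, Lemma~\ref{four} excludes the pairs containing $i$ or $j$, Lemma~\ref{five} excludes $\{l,p\}$, and \eqref{last} excludes $\{u,p\}$. By Lemma~\ref{key}(ii), increasing $m_{ul}$ by one gives a free multiplicity $m'$ on $\{u,l,p,i,j\}$.

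For $m'$ and the same $i,j$, the set of minimizing vertices is $\{u\}$. By Lemma~\ref{five} applied to $m'$, the pair $\{l,p\}$ is not bad for $u$. In other words, $m_{lp}\ge m_{ul}+m_{up}$. Now \eqref{min}, for the pair $\{u,l\}$ and $x=p$, gives $m_{vp}=m_{up}$. This contradicts \eqref{last} and proves the claim.

Starting from a free multiplicity, delete free vertices until the restriction is balanced. That restriction is free, so it is a free ANN multiplicity by \cite[Theorem 1.1]{Di}. This gives (i) and (ii). The converse and the exponents follow from the same theorem and Lemma~\ref{lift}.
\end{proof}

\begin{example}
On five vertices $a,b,c,i,j$, let $m_{ai}=m_{aj}=m_{bc}=1$ and $m_{ij}\ge4$, and let all other values be $2$. The restrictions to $\{a,b,c,i\}$ and $\{a,b,c,j\}$ are free ANN multiplicities. The other three restrictions to four vertices have a free vertex. But $m$ is not balanced and has no free vertex. So $m$ is not free, although all its proper localizations are.
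\end{example}

\section{Proof of Theorems~\ref{coarse}, \ref{prog} and \ref{sharp}}

We return to an arbitrary $G$. The symbol $O(1)$ denotes a quantity bounded in terms of $G$ alone.

The first lemma is an argument of Grauert--M\"ulich type. Its rank two case is contained in \cite[Theorem 1.6]{Ab2}. For the case in which $X$ is a hyperplane, compare \cite{AK}.

\begin{lemma}\label{gap}
Let $\theta_1,\dots,\theta_\ell$ be a homogeneous basis of $\D(m)$, of degrees $d_1\le\dots\le d_\ell$. Suppose that $d_{r+1}-d_r\ge h-1$. Then there is a flat $X$ of dimension $r$ with the following properties.

{\rm(i)} $\theta_1,\dots,\theta_r\in S\otimes X$ and $d_{r+1}+\dots+d_\ell=|m_X|$.

{\rm(ii)} $X$ is modular, that is, $X+Z$ is a flat for every flat $Z$.

{\rm(iii)} If $\A_Y\cap\A_X=\{H'\}$, then $H'$ dominates $Y$.
\end{lemma}

\begin{proof}
Let $\nabla_\xi$ denote coefficientwise differentiation along $\xi$. If $\xi\in\D(1)$, then $\nabla_\xi$ preserves $\D(m)$. The module $\D(1)$ has a basis of degrees at most $h-1$, and the corresponding operators raise degrees by at most $h-2$. They therefore preserve $F=S\theta_1+\dots+S\theta_r$.

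It follows that $KF$ is stable under all partial derivatives. The derivatives of its reduced echelon basis lie in $KF$ and have zero pivot coordinates, so they vanish. Hence $KF=K\otimes X$ for a subspace $X\subset V$ of dimension $r$.

In coordinates adapted to $X$, the matrix of $\theta_1,\dots,\theta_\ell$ is block triangular. The determinant of the first block is divisible by $\alpha_H^{m(H)}$ for each $H\not\supset X$. The second block consists of the images of $\theta_{r+1},\dots,\theta_\ell$ in
\[
E=\{\theta\in S\otimes(V/X)\mid\theta(\alpha_H)\in S\alpha_H^{m(H)}\text{ for all }H\supset X\}.
\]
Its determinant is divisible by $\prod_{H\supset X}\alpha_H^{m(H)}$. Comparison with the full determinant shows that the quotient is a nonzero constant. This proves (i). By Cramer's rule these images form a basis of $E$, so $\D(m)\to E$ is onto.

Let $Z$ be a flat, and let $z\in Z$ lie on no hyperplane outside $\A_Z$. Since $m>0$, the values at $z$ of the elements of $\D(m)$ form the space $Z$. The values of the elements of $E$ form $Z'/X$, where $Z'$ is the intersection of all $H\supset X+Z$. Surjectivity gives $X+Z=Z'$. This proves (ii), and for $Z=0$ it shows that $X$ is a flat.

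For (iii), lift to $\D(m)$ the element $\prod_{H\supset X}\alpha_H^{m(H)}\partial$ of $E$, where $\partial$ is a constant field with $\partial\alpha_{H'}=1$.
\end{proof}

If $n_Y\ge3$, the lemma applies to the dihedral arrangement $\A_Y$, whose Coxeter number is $n_Y$. We obtain:
\begin{equation}\label{ranktwo}
\text{if }\Delta_Y\ge n_Y-1,\text{ then some }H'\text{ with }m(H')=d_Y^+\text{ dominates }Y.
\end{equation}
Still assuming $n_Y\ge3$, it follows that
\begin{equation}\label{dom}
|m_Y|-m(H')\le m(H')+n_Y-2\qquad\text{whenever }H'\text{ dominates }Y .
\end{equation}
Otherwise the left side would be $d_Y^+$, and by \eqref{ranktwo} it would equal $m(H'')$ for a single $H''\ne H'$. This is impossible because $m>0$.

We also need the modular flats $X\ne0,V$ (see \cite{BI}). In types $D,E,F,H$ they are just the hyperplanes. In type $B$ they are hyperplanes or coordinate subspaces.

To see this, recall that the characteristic polynomial of the essential arrangement defined by $\A_X$ divides that of $\A$ \cite{St}. So the exponents of the parabolic subgroup $G_X$ occur among those of $G$, counted with multiplicity. In particular $G_X$ is irreducible. Suppose that its rank $k$ is at least two. It is not of type $A_k$, because $2$ is not an exponent of $G$. It is not $D_k\subset D_\ell$, because $k-1$ would occur too often. In the exceptional types, the second exponent of $G_X$ would be smaller than that of $G$. Only $B_k\subset B_\ell$ remains.

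Now let $m$ be free. Let $r$ be the least index with $d_{r+1}-d_r\ge h-1$, and let $X$ be the flat given by Lemma~\ref{gap}. If there is no such index, put $r=\ell$ and $X=V$. Let $\B=\A\setminus\A_X$. If $Y\subset H$ for some $H\in\B$, then $\A_Y\cap\A_X$ has at most one element. Call $Y$ {\bf outer} if this set is empty and {\bf mixed} otherwise. For $H\in\B$ put
\[
\kappa_H=\sum_{Y\subset H,\ Y\text{ mixed}}(n_Y-2).
\]

\begin{lemma}\label{average}
There is a constant $C_0=C_0(G)$ such that
\[
\sum_{H\in\B}\Bigl(\frac{2|\B|}{r}-h-\kappa_H\Bigr)m(H)+\sum_{Y\text{ outer}}(n_Y-2)\Delta_Y\le C_0 .
\]
\end{lemma}

\begin{proof}
Let $H\in\B$. For each $Y\subset H$, let $c_Y(H)$ be the smallest of the bounds in Lemma~\ref{residue}(iii). Some member $\omega_i$ of the dual basis has $\rho_H(\omega_i)\ne0$. This rational function is homogeneous of degree $m(H)-d_i$, so
\begin{equation}\label{grad}
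d_1\le d_i\le m(H)+\sum_{Y\subset H}c_Y(H).
\end{equation}
We will sum this over $H\in\B$. Flats with $n_Y=2$ contribute at most $0$, so assume $n_Y\ge3$.

If $Y$ is mixed, its hyperplane $H'\in\A_X$ dominates it by Lemma~\ref{gap}(iii). Hence
\[
\sum_{H\in\A_Y\cap\B}c_Y(H)\le(n_Y-2)\sum_{H\in\A_Y\cap\B}m(H).
\]
If $Y$ is outer, then
\[
\sum_{H\in\A_Y}c_Y(H)\le\frac{n_Y-2}{2}\bigl(|m_Y|-\Delta_Y\bigr)+O(1).
\]
Indeed, when $\Delta_Y\le n_Y-2$ this follows from $c_Y(H)\le d_Y^+-m(H)$. Otherwise take $H'$ as in \eqref{ranktwo}. Then $c_Y(H')\le0$, and $c_Y(H)\le d_Y^--m(H)$ for $H\ne H'$. The sum is therefore at most $(n_Y-2)d_Y^-$.

By \eqref{hminus2}, the total coefficient of $m(H)$ in these estimates, including the first term on the right of \eqref{grad}, is
\[
1+\tfrac12(h-2-\kappa_H)+\kappa_H=\tfrac12(h+\kappa_H).
\]
Therefore
\[
2|\B|\,d_1\le\sum_{H\in\B}(h+\kappa_H)m(H)-\sum_{Y\text{ outer}}(n_Y-2)\Delta_Y+O(1).
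\]
Finally, $d_1+\dots+d_r=\sum_{H\in\B}m(H)$ by Lemma~\ref{gap}(i), and $d_r-d_1=O(1)$ by the choice of $r$. So $d_1=\frac1r\sum_{H\in\B}m(H)+O(1)$.
\end{proof}

In types $D$ and $E$, any two hyperplanes lie in a common localization of type $D_4$. In type $H_4$, any two lie in one of type $H_3$. In type $D$ this is because two roots involve at most four coordinates. In the other types it holds because parabolic subgroups of rank two and of the same type are conjugate.

\begin{proof}[Proof of Theorem~\ref{coarse}]
There are three cases.

{\it Case 1: $X=V$.} Here $2|\B|/r=h$ and $\kappa_H=0$. By Lemma~\ref{average}, $\Delta_Y=O(1)$ whenever $n_Y\ge3$. By \eqref{Q}, $Q(m)$ is bounded above, and the same holds on every irreducible localization. In types $B$ and $F_4$, Lemma~\ref{form} places $m$ within bounded distance of the kernel of $Q$. In the other types, apply Lemma~\ref{form}(ii) to the localizations of type $D_4$ or $H_3$. In all cases we get alternative (a).

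{\it Case 2: $X=H_0$ is a hyperplane, and in type $B$ it is not a coordinate hyperplane.} Here
\[
\frac{2|\B|}{r}-h=\frac{h-2}{\ell-1},\qquad \kappa_H=n_{H\cap H_0}-2 .
\]
In types $D$ and $E$ the first number exceeds $1$, while $\kappa_H\le1$. For $F_4,H_3,H_4$ it equals $10/3,\ 4,\ 28/3$, while $\kappa_H\le2,\ 3,\ 3$ respectively. So all coefficients in the first sum of Lemma~\ref{average} are positive, and $m$ is bounded on $\B$. By Lemma~\ref{gap}(i) and the determinant criterion, $\theta_1,\dots,\theta_{\ell-1},\alpha_{H_0}^k\theta_\ell$ is a basis of $\D(m+ke_{H_0})$. This is (1b).

In type $B$ we may assume that $H_0=\{x_1=x_2\}$. The coefficient $2-\kappa_H$ is zero for $x_1$, $x_2$ and $x_1+x_2$, and positive for all other $H\in\B$. So $m$ is bounded on those other hyperplanes, and $\Delta_Y$ is bounded for outer $Y$ with $n_Y\ge3$. Each of the three exceptional hyperplanes contains such a $Y$ that lies in neither of the other two: intersect it with $x_1=x_3$ or $x_2=x_3$. By \eqref{dplus}, $m$ is bounded on all of $\B$. So (2b) holds with $v=3$.

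{\it Case 3: type $B$ and $X=\{x_1=\dots=x_k=0\}$, where $1\le k<\ell$.} Here $|\B|=\ell^2-k^2$ and $r=\ell-k$, so $2|\B|/r-h=2k$. We have $\kappa_H=0$ for $x_i\pm x_j$ with $i,j>k$, and $\kappa_H=2k$ for all other $H\in\B$. Hence $m(x_i\pm x_j)$ is bounded for $i,j>k$, and $\Delta_Y$ is bounded for outer $Y$ with $n_Y\ge3$.

We verify (2b) with $v=\ell$. Each inequality there has the form $|m_Y|-m(H)\le m(H)+C$, where $n_Y\ge3$ and $H$ is the only member of $\A_Y$ not involving $x_\ell$. If $H\in\A_X$, it follows from Lemma~\ref{gap}(iii) and \eqref{dom}. Otherwise $Y$ is outer, and $H$ involves some $x_j$ with $k<j<\ell$. Then $\A_Y$ consists of $H$, one or two hyperplanes $x_\ell\pm x_j$, and one further hyperplane $H''$. By \eqref{dplus}, $m(H'')\le m(H)+O(1)$, and the inequality follows.
\end{proof}

For Theorem~\ref{prog} we use Terao's explicit bases. Let $J$ be the Jacobian matrix of a set of basic invariants, and let $\Gamma$ be the Gram matrix of the coordinates. By \cite[Lemmas 3.3 and 3.6, Proposition 3.9]{Te}, there are matrices $P_{2k}$, whose columns are bases of $\D(2k)$, and one matrix $B$ over $S$, such that
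\begin{equation}\label{rec}
P_{2k+2}=P_{2k}R(k),\qquad R(k)=-J\bigl((k+1)B+kB^\top\bigr)^{-1}J^\top\Gamma .
\end{equation}
For each integer $k\ge0$, the determinant of $(k+1)B+kB^\top$ is a nonzero real number, and the entries of $R(k)$ are homogeneous of degree $h$.

\begin{lemma}\label{period}
Fix $\eta:\A\to\mathbb Z_{\ge0}$. The set of $k\geq1$ for which $2k+\eta$ is free is finite or cofinite. In the second case, the exponents minus $kh$ are independent of $k$ for large $k$.
\end{lemma}

\begin{proof}
Choose $j\ge1$ with $\eta\le2j$, and put $\pi=\prod\alpha_H^{2j-\eta(H)}$. Then
\[
\D(2k+\eta)=\{\theta\in\D(2k)\mid\pi\theta\in\D(2k+2j)\}.
\]
By \eqref{rec}, this module is isomorphic, up to a degree shift by $kh$, to the kernel of the homogeneous $\ell\times2\ell$ matrix
\[
T(k)=\bigl(\,\pi\cdot\mathrm{Id}\ \big|\ -R(k)R(k+1)\cdots R(k+j-1)\,\bigr).
\]
Treating $k$ as a variable, we get a matrix $T$ over $\R(k)\otimes S$.

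Take a minimal graded free resolution of its cokernel. After inverting one nonzero polynomial in $\R[k]$, we obtain a ring $\Lambda$ such that the resolution is defined and exact over $\Lambda\otimes S$, and such that the cokernel is flat over $\Lambda$ (generic flatness). The resolution therefore specializes to a minimal resolution of $\operatorname{coker}T(k)$ for all but finitely many integers $k$. For those $k$, the projective dimension and the Hilbert series of the cokernel are constant. The kernel is free exactly when this projective dimension is at most two, and its Hilbert series then determines its exponents.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prog}]
In these types $\A$ is a single orbit. So the multiplicities in Theorem~\ref{coarse}(1a) have the form $2k+\eta$, with $k\ge0$ and $\eta$ in a finite set. Apply Lemma~\ref{period} to each $\eta$.

In Theorem~\ref{coarse}(1b) there are finitely many choices of $H_0$ and of the restriction of $m$ to $\A\setminus\{H_0\}$. For each choice, the multiplicities satisfying (1b) form at most one progression $\{m+ke_{H_0}\}$.
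\end{proof}

\begin{lemma}\label{D4}
Let $m\ge2$ be free in type $D_4$. Then $\Delta_Y\le1$ whenever $n_Y=3$.
\end{lemma}

\begin{proof}
Label the hyperplanes $a_x,b_x,c_x$ with $x\in\mathbb F_2^2$, so that the sixteen triangles, meaning the sets $\A_Y$ with $n_Y=3$, are $\{a_x,b_y,c_z\}$ with $x+y+z=0$. For such $x,y,z$ and $t\ne0$, the hyperplanes
\[
a_x,\ a_{x+t},\ b_y,\ b_{y+t},\ c_z,\ c_{z+t}
\]
form a localization of type $A_3$, in which equal letters are disjoint edges.

We use the same symbols for the values of $m-1$, which are positive. In these terms, a vertex is free when, in each triangle through it, the values on its two edges add up to at most the third value. By \eqref{wak}, $\Delta_Y\ge2$ exactly when one value exceeds the sum of the other two by at least $3$.

Suppose that this happens. After relabelling, $a_0\ge b_0+c_0+3$ and $b_0+c_0=\min_y(b_y+c_y)$. Below, $s,t,u$ are the nonzero elements of $\mathbb F_2^2$ in any order. Lemma~\ref{four}, applied to $\{a_0,a_t,b_0,b_t,c_0,c_t\}$, gives
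\[
c_t\ge a_t+b_0,\qquad b_t\ge a_t+c_0 .
\]

Consider $\{a_t,a_u,b_0,b_s,c_t,c_u\}$. The triangle $\{a_t,b_0,c_t\}$ shows that neither end of $c_t$ is a free vertex, and the same holds for $c_u$. So this localization is balanced. By \eqref{K4},
\[
2b_0\le c_t+c_u-a_t-a_u\le2 .
\]
Hence $b_0=1$ and $c_t=a_t+1$. By symmetry, $c_0=1$ and $b_t=a_t+1$. Again by \eqref{K4}, $c_t+c_u-b_0-b_s\le2$, that is,
\begin{equation}\label{aaa}
a_t+a_u-a_s\le2 .
\end{equation}
Adding two such inequalities gives $a_t\le2$.

Now choose $s$ with $a_s$ largest among $a_s,a_t,a_u$, and consider $\{a_0,a_s,b_t,b_u,c_t,c_u\}$. No end of $a_0$ is free, because $b_t=c_t$. If an end of $a_s$ were free, we would have $a_s+a_t\le a_u$ or $a_s+a_u\le a_t$, contrary to the choice of $s$. So this localization is balanced too. By \eqref{K4} and \eqref{aaa},
\[
a_0\le b_t+b_u+2-a_s\le6 .
\]

Thus $\mu=a_0+1$ is $6$ or $7$, and the triangle $\{a_0,b_0,c_0\}$ has multiplicities $\mu,2,2$. All other values of $m$ lie in $\{2,3,4\}$, and those at $b_t,c_t$ are at least $3$. So the other fifteen triangles have $\Delta_Y\le1$. Now \eqref{Q} and Lemma~\ref{form}(ii) give
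\[
\tfrac23(\mu-2)^2\le\sum_H(m(H)-\bar m)^2\le\tfrac12\bigl((\mu-4)^2+15\bigr).
\]
This is false for both $\mu=6$ and $\mu=7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For the upper bound it suffices to treat $D_4$. By Lemma~\ref{D4}, Lemma~\ref{form}(ii) and \eqref{Q}, we have $\sum_H(m(H)-\bar m)^2\le8$. Two values differing by at least $5$ would contribute at least $25/2$.

Next, $\D(1)$ has a basis consisting of the Euler field and fields that kill $\alpha_H$. Multiplying the Euler field by $\alpha_H^k$ shows that $1+ke_H$ is free for all $k\ge0$. So the hypothesis $m\ge2$ is needed.

It remains to attain the bound. Let $k\ge2$, let $c=2k+1$, and let $H\perp H'$. We show that $c+2e_H-2e_{H'}$ is free. By \eqref{hminus2}, each hyperplane contains $h-2$ flats with $n_Y=3$. Let $\beta$ and $\beta'$ be the products of their equations in $H$ and in $H'$.

The module $\D(c)$ has a homogeneous $G$-invariant basis \cite[proof of Lemma 3.2]{Te}. Let $\theta$ be its member of degree $kh+1$, and let $\omega$ be the member of the dual basis of degree $-(kh+h-1)$. For degree reasons, $\theta\notin\D(2k+2)$ and $\omega\notin\Omega(2k)$. Since $G$ is transitive on $\A$, it follows that $\lambda_H(\theta)\ne0$ and $\rho_{H'}(\omega)\ne0$. Their degrees are $k(h-2)$ and $-(k+1)(h-2)$.

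For each of the multiplicities $c$ and $c-e_{H'}$, Lemma~\ref{residue}(iii) and \eqref{wak} show that the image of $\rho_{H'}$ consists of polynomial multiples of $(\beta')^{-(k+1)}$. By comparing degrees, it is generated by the image of $\omega$, respectively of $\alpha_{H'}\omega$. Applying Lemma~\ref{residue}(i) twice, we see that $m=c-2e_{H'}$ is free.

For each of $m$ and $m+e_H$, Lemma~\ref{residue}(ii) and \eqref{wak} show that the image of $\lambda_H$ consists of multiples of $\beta^k$. Here we use that $H\perp H'$. The image is therefore generated by the image of $\theta$, respectively of $\alpha_H\theta$. Two more applications of Lemma~\ref{residue}(i) show that $m+2e_H$ is free.
\end{proof}

\begin{example}[Type $B_\ell$]\label{exB}
The following variant of the integrals in \cite{FWY} realizes Theorem~\ref{coarse}(2a). For integers $\nu_0,\dots,\nu_\ell\ge0$ put
\[
\theta_s=\sum_{i=1}^\ell\Bigl(\int_0^{x_i}t^{2\nu_0+2s}\prod_{j=1}^\ell(t^2-x_j^2)^{\nu_j}\,dt\Bigr)\partial_i\qquad(0\le s<\ell).
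\]
These fields lie in $\D(m)$ for $m(x_i\pm x_j)=\nu_i+\nu_j+1$ and $m(x_i)=2\nu_0+2\nu_i+1$, and their degrees add up to $|m|$. They are independent at any point with $0<x_1<\dots<x_\ell$. Indeed, a relation would give a nonzero polynomial in $t^2$, of degree less than $\ell$, with a zero in each of the intervals $(0,x_1),\dots,(x_{\ell-1},x_\ell)$. So they form a basis of $\D(m)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ab1} T. Abe, A generalized logarithmic module and duality of Coxeter multiarrangements, arXiv:0807.2552.

\bibitem{Ab2} T. Abe, Chambers of 2-affine arrangements and freeness of 3-arrangements, J. Algebraic Combin. 38 (2013), 65--78.

\bibitem{AEFY} T. Abe, N. Enomoto, M. Feigin, M. Yoshinaga, Free reflection multiarrangements and quasi-invariants, arXiv:2112.06738.

\bibitem{AK} T. Abe, L. K\"uhne, Heavy hyperplanes in multiarrangements and their freeness, arXiv:1603.05803.

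\bibitem{ANN} T. Abe, K. Nuida, Y. Numata, Signed-eliminable graphs and free multiplicities on the braid arrangement, J. London Math. Soc. 80 (2009), 121--134.

\bibitem{ATWk} T. Abe, H. Terao, A. Wakamiko, Equivariant multiplicities of Coxeter arrangements and invariant bases, Adv. Math. 230 (2012); arXiv:1011.0329.

\bibitem{ATW1} T. Abe, H. Terao, M. Wakefield, The characteristic polynomial of a multiarrangement, Adv. Math. 215 (2007), 825--838.

\bibitem{ATW2} T. Abe, H. Terao, M. Wakefield, The Euler multiplicity and addition-deletion theorems for multiarrangements, J. London Math. Soc. 77 (2008), 335--348.

\bibitem{AY} T. Abe, M. Yoshinaga, Coxeter multiarrangements with quasi-constant multiplicities, J. Algebra 322 (2009); arXiv:0708.3228.

\bibitem{BI} H. Barcelo, E. Ihrig, Modular elements in the lattice $L(A)$ when $A$ is a real reflection arrangement, Discrete Math. 193 (1998).

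\bibitem{dBP} M. de Borbon, D. Panov, The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections, arXiv:2601.15430.

\bibitem{CHL} W. Couwenberg, G. Heckman, E. Looijenga, Geometric structures on the complement of a projective arrangement, Publ. Math. IH\'ES 101 (2005), 69--161.

\bibitem{Di} M. DiPasquale, Inequalities for free multi-braid arrangements, Proc. Japan Acad. Ser. A 94 (2018); arXiv:1705.02409.

\bibitem{DFMS} M. DiPasquale, C. Francisco, J. Mermin, J. Schweig, Free and non-free multiplicities on the $A_3$ arrangement, J. Algebra 544 (2020); arXiv:1609.00337.

\bibitem{FWY} M. Feigin, Z. Wang, M. Yoshinaga, Integral expressions for derivations of multiarrangements, arXiv:2309.01287.

\bibitem{HMRS} T. Hoge, T. Mano, G. R\"ohrle, C. Stump, Freeness of multi-reflection arrangements via primitive vector fields, Adv. Math. 350 (2019); arXiv:1703.08980.

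\bibitem{Ma} S. Maehara, On an exponent-preserving duality for Coxeter multiarrangements of type $B_2$, arXiv:2610.36547.

\bibitem{St} R. Stanley, Modular elements of geometric lattices, Algebra Universalis 1 (1971), 214--217.

\bibitem{Te} H. Terao, Multiderivations of Coxeter arrangements, Invent. Math. 148 (2002), 659--674.

\bibitem{Wa} A. Wakamiko, On the exponents of 2-multiarrangements, Tokyo J. Math. 30 (2007), 99--116.

\bibitem{Yo} M. Yoshinaga, The primitive derivation and freeness of multi-Coxeter arrangements, Proc. Japan Acad. Ser. A 78 (2002); arXiv:math/0206216.

\bibitem{Zi} G. Ziegler, Multiarrangements of hyperplanes and their freeness, Contemp. Math. 90 (1989), 345--359.

\end{thebibliography}
\end{document}
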